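\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper, total={6.5in,9in}]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\QM}{\mathbb{Q}}
\newcommand{\FM}{\mathbb{F}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ic}{\mathbf{IC}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\p}{{}^p}

\title{A typical $p$-canonical basis element has factorially many terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a fixed prime $p$, almost every element of the $p$-canonical basis of $S_n$ is known to differ from its Kazhdan-Lusztig counterpart. We ask by how much. We show that almost every such element involves at least $(n!)^c$ Kazhdan-Lusztig basis elements, which is optimal up to the value of $c>0$, and that almost every indecomposable Soergel bimodule has a non-zero endomorphism of degree at most $-cn\log n$. The reason is that, given any Schubert singularity of type $A$, almost every Schubert variety has a slice which is a product of on the order of $n\log n$ copies of it.
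\end{abstract}

\maketitle

\section{Introduction}

The Hecke algebra of $S_n$ has a Kazhdan-Lusztig basis $\{b_w\}$ and, for each prime $p$, a $p$-canonical basis $\{\p b_w\}$. The element $\p b_w$ is the character of the indecomposable Soergel bimodule $B_w$ in characteristic $p$, or equivalently of the parity sheaf on the Schubert variety $X_w$ \cite{JMW,JW,RW}. It equals $b_w$ exactly when the stalks and costalks of the integral intersection cohomology complex $\ic(X_w,\ZM)$ have no $p$-torsion \cite{WB}.

In small rank the two bases nearly always agree, and for a long time the known differences came from carefully designed examples. Williamson found torsion at primes exponentially large in $n$ \cite{W}. Libedinsky and Williamson found a non-perverse parity sheaf for $n=15$ and $p=2$ \cite{LW}, and McNamara found such sheaves for every prime \cite{McN}. Recently Baine and Tubbenhauer proved that, for fixed $p$, almost every $\ic(X_w,\ZM)$ has $p$-torsion and almost every parity sheaf is non-perverse \cite{BT}. They ask for more precise information on the growth of torsion. Their theorems count the $w$ for which $\p b_w\ne b_w$. They leave open how large the difference is for a typical $w$, and this is the problem we consider here.

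\begin{thm}\label{main}
For every prime $p$ there is $c>0$ such that, for all large $n$, the following hold for all but at most $e^{-cn}\,n!$ elements $w\in S_n$.
\begin{enumerate}
\item The expansion of $\p b_w$ in the Kazhdan-Lusztig basis has at least $(n!)^c$ non-zero terms.
\item The bimodule $B_w$ has a non-zero endomorphism of degree at most $-cn\log n$.
\item For some $x\le w$, the $p$-Kazhdan-Lusztig polynomial satisfies $\p h_{x,w}(1)\ge (n!)^c\,h_{x,w}(1)$.
\item A single cohomology group of some stalk or costalk of $\ic(X_w,\ZM)$ has at least $(n!)^c$ cyclic summands of $p$-power order.
\end{enumerate}
\end{thm}

There are only $n!$ basis elements, so (1) determines the order of magnitude of the logarithm of the number of terms: it is $n\log n$. We have no matching upper bounds in (2)--(4). Goertzen, Lacabanne, Tubbenhauer and Vaz ask whether certain special Schubert varieties have as many as $2^{cn^2}$ torsion summands in one degree \cite{GLTV}. Part (4) applies to almost all Schubert varieties, but it falls short of that number.

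The theorem follows from a statement which does not involve $p$. Write $N_{x,w}$ for the slice of $X_w$ transverse to the Schubert cell of $x$.

\begin{thm}\label{product}
For every $u<z$ in $S_k$ there is $c>0$ with the following property. For all large $n$, and all but at most $e^{-cn}\,n!$ elements $w\in S_n$, there exist $x\le w$ and $m\ge cn\log n$ such that
\[
N_{x,w}\cong (N_{u,z})^m
\]
as stratified varieties. In particular $[x,w]\cong[u,z]^m$ as posets.
\end{thm}

This is optimal up to $c$, since $2^m\le |[x,w]|\le n!$. The method of \cite{BT} looks for a given singularity in disjoint blocks of the permutation, by means of the interval patterns of Woo and Yong \cite{WY}. There are at most $n/k$ such blocks. To go further one must use a typical entry of the permutation in about $\log n$ different factors, and show that these factors do not interact. We take them from rectangles of equal area and different shapes. For $k=2$ this system of rectangles appears in the work of Ellenberg, Libedinsky, Plaza, Simental and Williamson \cite{ELPSW}, who construct one Boolean interval of rank $\frac12 n\log_2 n$ when $n$ is a power of two. Theorem \ref{product} allows singular factors and random permutations. For $k=2$ it says that almost every permutation is the top of a Boolean interval of rank of order $n\log n$.

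We also obtain a consequence for resolutions. Almost every Schubert variety contains a cell such that, for every resolution of singularities, twice the dimension of each fibre over the cell exceeds the codimension of the cell by at least $cn\log n$.

\section{Slices and parity sheaves}

\subsection{Slices}
Let $G=\GL_n(\mathbb{C})$. Let $B$ and $T$ be the groups of upper triangular and diagonal matrices, and $U$ and $U^-$ the groups of upper and lower unitriangular matrices. We identify $w\in S_n$ with the matrix having a $1$ in row $w(j)$ of column $j$. Its length $\ell(w)$ is the number of pairs of $1$'s of which one lies above and to the right of the other. Put $X_w=\overline{BwB}/B$. For $x\le w$ set
\[
U_x=U^-\cap xU^-x^{-1},\qquad N_{x,w}=\{g\in U_x \mid gx\in\overline{BwB}\},
\]
with the reduced structure. The map
\begin{equation}\label{chart}
(U\cap xU^-x^{-1})\times N_{x,w}\to X_w,\qquad (h,g)\mapsto hgxB,
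\end{equation}
is an open embedding, and the first factor is an affine space of dimension $\ell(x)$ (see \cite[Lemma A4]{KL} and \cite[\S 3]{WY}). Hence $N_{x,w}$ is irreducible of dimension $\ell(w)-\ell(x)$. It is stratified by the non-empty smooth irreducible varieties
\[
N^\circ_{x,y}=\{g\in U_x\mid gx\in ByB\},\qquad x\le y\le w,
\]
and the closure of $N^\circ_{x,y}$ is $N_{x,y}$.

\subsection{The $p$-canonical basis}
Fix a field $\Bbbk$ of characteristic $p\ge0$. The parity sheaf $\EC_w$ is the indecomposable summand with full support of $f_*\Bbbk[\ell(w)]$, where $f$ is a Bott-Samelson resolution of $X_w$ \cite{JMW}. Put
\[
\p h_{y,w}=\sum_j\dim H^j(\EC_w)_{yB}\;v^{-\ell(y)-j}.
\]
These are the coefficients of $\p b_w$ in the standard basis. For $p=0$ they are the Kazhdan-Lusztig polynomials $h_{y,w}$. Write $\p b_w=\sum_y\p a_{y,w}\,b_y$, so that
\begin{equation}\label{ha}
\p h_{x,w}=\sum_{x\le y\le w}h_{x,y}\;\p a_{y,w}.
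\end{equation}
Each $\p a_{y,w}$ has non-negative coefficients and is invariant under $v\mapsto v^{-1}$, and $\p a_{w,w}=1$ \cite{JW}. By Soergel's hom formula \cite{EW,RW}, the graded endomorphisms of $B_w$ form a free module over a polynomial ring, of graded rank
\begin{equation}\label{hom}
\sum_y(\p h_{y,w})^2.
\end{equation}

We need two further known facts.
\begin{enumerate}
\item[(A)] For every prime $p$ there are $k$ and $u<z$ in $S_k$ such that $\p a_{u,z}$ is not constant. This is due to \cite{LW} for $p=2$ and to \cite{McN} in general. For this formulation see \cite[\S 3]{BT}.
\item[(B)] If $\p b_z\neq b_z$, then the stalk or the costalk of $\ic(X_z,\ZM)$ at some $u'<z$ has $p$-torsion. See \cite[\S 3]{WB} and \cite[\S 2]{BT}.
\end{enumerate}

\subsection{Geometric extensions}
Let $Y$ be an irreducible variety and $f$ a resolution of $Y$. The constructible derived category of $Y$ is Krull-Schmidt, and exactly one indecomposable summand of $f_*\Bbbk[\dim Y]$ has full support. The following lemma is due to McNamara \cite{McN} and Hone and Williamson \cite{HW}. We recall the proof.

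\begin{lem}\label{unique}
Up to isomorphism, this summand does not depend on $f$.
\end{lem}

\begin{proof}
Let $\FC_1$ and $\FC_2$ come from two resolutions, and choose a third resolution dominating both. Pull-back and its Verdier dual give morphisms $\FC_1\to\FC_2\to\FC_1$ which are isomorphisms over a dense open set. The composite is not nilpotent. As $\mathrm{End}(\FC_1)$ is finite-dimensional and local, the composite is invertible. So $\FC_1$ is a summand of the indecomposable object $\FC_2$.
\end{proof}

We denote this summand by $\EC(Y)$. Thus $\EC(X_w)=\EC_w$.

\subsection{Intersection forms}
Suppose that $Y$ is stratified, and that $\FC$ is a constructible complex which restricts to $\Bbbk[\dim Y]$ on the open stratum. The \emph{intersection form} of $\FC$ at a stratum $i:Z\hookrightarrow Y$ is the natural map of cohomology sheaves
\[
H^\bullet(i^!\FC)\to H^\bullet(i^*\FC).
\]
We call $\FC$ \emph{minimal} if this map is zero for every stratum other than the open one.

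A minimal complex is indecomposable. Otherwise it would have a non-zero summand $\FC'$ vanishing on the open stratum, and at a stratum which is open in the support of $\FC'$ we would have $i^!\FC'\cong i^*\FC'\neq0$. An external product of minimal complexes is minimal, because by the K\"unneth formula its intersection forms are tensor products of those of the factors.

\begin{lem}\label{kunneth}
We have $\EC(N_{x,w})\cong\EC_w|_{N_{x,w}}[-\ell(x)]$. If $Y_1,\dots,Y_m$ are slices, then
\[
\EC(Y_1\times\dots\times Y_m)\cong\EC(Y_1)\boxtimes\dots\boxtimes\EC(Y_m).
\]
\end{lem}

\begin{proof}
We first check that $\EC_w$ is minimal. On a Schubert cell $Z$, both $i^!\EC_w$ and $i^*\EC_w$ are direct sums of shifted constant sheaves. Restrict to the open union of the cells whose closure contains $Z$, in which $Z$ is closed. A non-zero intersection form would split a shift of $i_*\Bbbk$ off this restriction. But the restriction of an indecomposable parity sheaf to an open union of strata is zero or indecomposable \cite[Proposition 2.11]{JMW}. So $Z$ would have to be the open cell.

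The Bott-Samelson resolution $f$ is $U$-equivariant. Over the chart \eqref{chart} it is therefore the product of an affine space with a resolution of $N_{x,w}$. Pull-back along the projection to $N_{x,w}$ is fully faithful, so on the chart every summand of $f_*\Bbbk$ is pulled back from $N_{x,w}$. It follows that $\EC_w|_{N_{x,w}}[-\ell(x)]$ is minimal, and that it is a summand of the direct image from a resolution. This proves the first claim. The external product in the second claim is minimal, and it is a summand of the direct image from the product of the resolutions.
\end{proof}

\subsection{Integral intersection cohomology}
The complex $\ic(Y,\ZM)$ is the unique extension $\FC$ of $\ZM[\dim Y]$ from the open stratum such that, for every other stratum $i:Z\hookrightarrow Y$,
\begin{equation}\label{icdef}
H^j(i^*\FC)=0\ \text{ for } j\ge-\dim Z\quad\text{and}\quad H^j(i^!\FC)=0\ \text{ for } j\le-\dim Z
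\end{equation}
(see \cite[\S 2.1]{BBD}). By \eqref{chart}, the stalk and costalk of $\ic(X_w,\ZM)$ at $x$ agree up to shift with those of $\ic(N_{x,w},\ZM)$ at $1$.

\begin{lem}\label{integral}
If $Y_1,\dots,Y_m$ are slices, then $\ic(Y_1\times\dots\times Y_m,\ZM)$ is the derived external product of the $\ic(Y_r,\ZM)$.
\end{lem}

\begin{proof}
Consider a product of strata $Z_r$, not all open, and shift degrees in the $r$-th factor so that $-\dim Z_r$ becomes $0$. The $*$-restrictions lie in degrees $\le0$, and at least one of them lies in degrees $<0$. Hence their derived tensor product lies in degrees $<0$.

Each $!$-restriction has stalks which are either $\ZM$ in degree $0$ or concentrated in degrees $>0$. In both cases they are represented by bounded complexes of free abelian groups in degrees $\geq0$. So the tensor product has no cohomology in negative degrees, and its $H^0$ is torsion-free. This $H^0$ vanishes over $\QM$, as some $Z_r$ is not open. Thus \eqref{icdef} holds.
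\end{proof}

\section{Existence of large products in almost every Schubert variety}

\subsection{Strategy of the proof}
Fix $u<z$ in $S_k$. To each $w\in S_n$ we will attach a finite set $\CC$ of size $m=m(w)$ and distinct permutations $w_\sigma$, indexed by tuples $\sigma=(\sigma_\Gamma)\in[u,z]^{\CC}$. The constant tuple $z$ gives $w$, and the constant tuple $u$ gives an element $x$. They satisfy
\begin{equation}\label{length}
\ell(w_\sigma)-\ell(x)=\sum_{\Gamma\in\CC}\big(\ell(\sigma_\Gamma)-\ell(u)\big).
\end{equation}
We will construct a closed embedding $\Phi:(U_u)^{\CC}\to U_x$ such that
\begin{equation}\label{strata}
\Phi\Big(\prod_{\Gamma\in\CC}N^\circ_{u,\sigma_\Gamma}\Big)\subset N^\circ_{x,w_\sigma}\quad\text{for all }\sigma.
\end{equation}
Finally we will find $c=c(k)>0$ such that, for $n$ large and $w$ uniformly random,
\begin{equation}\label{many}
\mathrm{Prob}\big(m(w)<cn\log n\big)\le e^{-cn}.
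\end{equation}

\begin{lem}
These three statements imply Theorems \ref{product} and \ref{main}.
\end{lem}

\begin{proof}
Taking closures in \eqref{strata}, we see that $\Phi$ embeds $\prod_\Gamma N_{u,\sigma_\Gamma}$ as a closed subvariety of $N_{x,w_\sigma}$. The latter is reduced and irreducible, and the dimensions agree by \eqref{length}. Hence
\begin{equation}\label{iso}
\Phi:\prod_{\Gamma\in\CC}N_{u,\sigma_\Gamma}\xrightarrow{\ \sim\ }N_{x,w_\sigma}.
\end{equation}
The $w_\sigma$ are distinct, so by \eqref{strata} these isomorphisms identify products of strata with strata. Comparing closure relations gives $[u,z]^{\CC}\cong[x,w]$. Together with \eqref{many}, this proves Theorem \ref{product}.

Apply Lemma \ref{kunneth} to \eqref{iso} and take stalks. In every characteristic, including zero, we get
\begin{equation}\label{hprod}
\p h_{w_\sigma,w_\tau}=\prod_{\Gamma}\p h_{\sigma_\Gamma,\tau_\Gamma}.
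\end{equation}
So the unitriangular matrices $(\p h)$ and $(h)$ of the interval $[x,w]$ are the $m$-th tensor powers of those of $[u,z]$. By \eqref{ha} the same is true of $(\p a)$. In particular
\begin{equation}\label{aprod}
\p a_{w_\sigma,w}=\prod_{\Gamma}\p a_{\sigma_\Gamma,z}.
\end{equation}

Now choose $u<z$ as in (A), and suppose that $m\ge cn\log n\geq c\log n!$. We allow $c$ to decrease from one claim to the next. The coefficient \eqref{aprod} is non-zero for all $2^m$ tuples $\sigma\in\{u,z\}^{\CC}$, which proves (1).

Since $\p a_{u,z}$ is symmetric and not constant, it contains a negative power of $v$. Hence $\p a_{x,w}=(\p a_{u,z})^m$ contains $v^{-d}$ for some $d\ge m$. By \eqref{ha} and positivity, so does $\p h_{x,w}$. Then \eqref{hom} contains $v^{-2d}$, which proves (2).

By \eqref{ha} we have $\p h_{u,z}(1)>h_{u,z}(1)$. So (3) follows from \eqref{hprod}.

For (4), take $u'$ as in (B) and apply Theorem \ref{product} to $u'<z$. Let $K$ be the stalk or costalk of $\ic(N_{u',z},\ZM)$ at $1$ which has $p$-torsion. By Lemma \ref{integral}, a stalk or costalk of $\ic(X_w,\ZM)$ is a shift of the derived tensor power $K^{\otimes m}$. Let $\alpha$ and $\beta$ be the total dimensions of the cohomology of $K$ with coefficients in $\QM$ and $\FM_p$, so that $\beta\ge\alpha+2$. By the universal coefficient theorem, the cohomology of $K^{\otimes m}$ has
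\[
\tfrac12(\beta^m-\alpha^m)\ge\beta^{m-1}\ge2^{m-1}
\]
cyclic summands of $p$-power order. They lie in $O(m)$ degrees, and (4) follows.
\end{proof}

The same argument gives the statement about resolutions. Take $p=2$, let $x$ and $d\geq m$ be as in the proof of (2), and let $f$ be any resolution of $X_w$. By Lemma \ref{unique}, $\EC_w$ is a summand of $f_*\Bbbk[\ell(w)]$. Hence every fibre $F$ over $BxB/B$ has non-zero cohomology in degree $\ell(w)-\ell(x)+d$, and so $2\dim F\ge\ell(w)-\ell(x)+m$.

\subsection{The elements $x$ and $w_\sigma$}\label{elements}
Define $L$ by $k^L\le n<k^{L+1}$. For $0\le t\le L$, divide the first $k^L$ rows into consecutive intervals of length $k^t$. These are the \emph{row windows} of level $t$. Divide the first $k^L$ columns into consecutive intervals of length $k^{L-t}$. These are the \emph{column windows} of level $t$. As $t$ increases, row windows merge and column windows split.

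For $1\le t\le L-1$, a \emph{box} of level $t$ is the product of a row window and a column window of level $t$. There are $k^L$ boxes of each level. The row windows of level $t-1$ and the column windows of level $t+1$ cut such a box into a $k\times k$ array of \emph{tiles}. We say that a box has \emph{type} $s\in S_k$ in a permutation $y\in S_n$ if, for all $i$ and $j$, the number of $1$'s of $y$ in the tile $(i,j)$ equals the $(i,j)$ entry of the matrix $s$. A box need not have a type. If it has one, then it contains exactly $k$ of the $1$'s of $y$, and
\begin{equation}\label{separated}
\begin{array}{c}
\text{these lie in distinct row windows of level $t-1$}\\
\text{and in distinct column windows of level $t+1$.}
\end{array}
\end{equation}

Suppose that the box $\Gamma$ has type $s$ in $y$, and let $s'\in S_k$. There is a unique way to rearrange the $1$'s in $\Gamma$, keeping the same $k$ rows and the same $k$ columns, so that $\Gamma$ acquires type $s'$. We call this a \emph{move} in $\Gamma$. Moves are reversible, and moves in different boxes of the same level commute.

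\begin{lem}\label{move}
A move in $\Gamma$ from type $s$ to type $s'$ changes the length by $\ell(s')-\ell(s)$. It does not change the number of $1$'s in any tile of any other box.
\end{lem}

\begin{proof}
A $1$ outside $\Gamma$ lies above, below, to the left of or to the right of the whole of $\Gamma$. In the first two cases, the number of inversions it forms with the $1$'s in $\Gamma$ depends only on their set of columns. In the other two cases it depends only on their set of rows. This proves the first claim.

Let $\Gamma$ have level $t$, and let $\Gamma'$ be another box, of level $t'$. If $t'=t$, the boxes are disjoint. If $t'>t$, regard the move as sliding $1$'s vertically within one row window of level $t$. This window is contained in a row window of level $t'-1$, so no $1$ enters or leaves a tile of $\Gamma'$. If $t'<t$, regard the move as sliding $1$'s horizontally within one column window of level $t$. This window is contained in a column window of level $t'+1$, and we conclude in the same way.
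\end{proof}

Let $\CC$ be the set of all boxes, of all levels, which have type $z$ in $w$. Starting from $w$, move each box of $\CC$ to type $u$, in order of increasing level. Call the result $x$. Starting from $x$, move each $\Gamma\in\CC$ to type $\sigma_\Gamma$, in order of decreasing level. Call the result $w_\sigma$. By Lemma \ref{move} all these moves are defined and \eqref{length} holds. Moreover $\Gamma$ has type $\sigma_\Gamma$ in $w_\sigma$, so the $w_\sigma$ are distinct. The constant tuple $z$ undoes the moves from $w$ to $x$, and therefore gives $w$.

For $\Gamma\in\CC$ let $I_\Gamma$ and $J_\Gamma$ be the sets of rows and columns of the $1$'s of $x$ in $\Gamma$. Let $\iota_\Gamma,\iota'_\Gamma:\GL_k\to G$ be the embeddings given by the coordinates in $I_\Gamma$ and $J_\Gamma$ respectively, taken in increasing order. Since $\Gamma$ has type $u$ in $x$,
\begin{equation}\label{conj}
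x^{-1}\iota_\Gamma(g)\,x=\iota'_\Gamma(u^{-1}gu).
\end{equation}
Let $\CC_t$ be the set of boxes of level $t$ in $\CC$. The sets $I_\Gamma$ for $\Gamma\in\CC_t$ are disjoint, so the corresponding subgroups commute. We claim that
\begin{equation}\label{formula}
w_\sigma=\pi_1\pi_2\cdots\pi_{L-1}\,x,\qquad\text{where }\pi_t=\prod_{\Gamma\in\CC_t}\iota_\Gamma(\sigma_\Gamma u^{-1}).
\end{equation}
Indeed, moves of level greater than $t$ only slide $1$'s horizontally within column windows of level $t+1$. When the turn of $\Gamma\in\CC_t$ comes, its $1$'s therefore still occupy the rows $I_\Gamma$, and its type is still $u$. The move in $\Gamma$ is then left multiplication by $\iota_\Gamma(\sigma_\Gamma u^{-1})$.

\subsection{Proof of \eqref{strata}}
By \eqref{conj} we have $\iota_\Gamma(U_u)\subset U_x$. For $g=(g_\Gamma)\in(U_u)^{\CC}$ define
\[
\Phi(g)=g_1g_2\cdots g_{L-1},\qquad\text{where }g_t=\prod_{\Gamma\in\CC_t}\iota_\Gamma(g_\Gamma).
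\]

Suppose that $\Gamma,\Gamma'\in\CC$ have levels $t<t'$. Then $I_\Gamma$ lies in a single row window of level $t'-1$, so $|I_\Gamma\cap I_{\Gamma'}|\le1$ by \eqref{separated}. Hence no two of the groups $\iota_\Gamma(U_u)$ share a root subgroup. Multiplication of the root subgroups of $U_x$, in any order, is an isomorphism of varieties onto $U_x$, and likewise for $U_u$ \cite[\S 14.4]{Bo}. Order the roots of $U_x$ by listing those of each $\Gamma$ in turn, by increasing level, and then the remaining ones. In the resulting coordinates $\Phi$ is the inclusion of a coordinate subspace. So it is a closed embedding.

Let $M_t$ and $V_t\subset U$ be the block diagonal Levi subgroup and the unipotent radical of the standard parabolic subgroup whose blocks are the row windows of level $t$. (Indices greater than $k^L$ form blocks of size one.) Define $M'_t$ and $V'_t$ in the same way using column windows. Then $M_t\subset M_{t+1}$ and $M'_t\supset M'_{t+1}$. A box of level $t$ lies in one row window and one column window of that level, so
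\begin{equation}\label{levi}
\pi_t\in M_t\quad\text{and}\quad x^{-1}g_tx\in M'_t.
\end{equation}

Now let $g_\Gamma\in N^\circ_{u,\sigma_\Gamma}$ for each $\Gamma$. Write $g_\Gamma u=\beta_\Gamma\sigma_\Gamma\nu_\Gamma$ in $\GL_k$, with $\beta_\Gamma$ upper triangular and $\nu_\Gamma$ upper unitriangular. By \eqref{conj},
\[
g_t=\beta_t\,\pi_t\,x\nu_tx^{-1},\qquad\text{where }\beta_t=\prod_{\Gamma\in\CC_t}\iota_\Gamma(\beta_\Gamma)\text{ and }\nu_t=\prod_{\Gamma\in\CC_t}\iota'_\Gamma(\nu_\Gamma).
\]
The separation property \eqref{separated} gives
\[
\beta_t\in TV_{t-1}\quad\text{and}\quad\nu_t\in V'_{t+1}.
\]
This is what allows us to move $\beta_t$ to the left past all lower levels, and $\nu_t$ to the right past all higher levels. For $1\le t\le L$ put
\[
y_t=\pi_1\cdots\pi_{t-1}\,g_t\cdots g_{L-1}\,x.
\]
Fix $t<L$, and write $\pi=\pi_1\cdots\pi_{t-1}$ and $h=x^{-1}g_{t+1}\cdots g_{L-1}x$. Then $y_{t+1}=\pi\pi_t\,xh$, and
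\[
y_t=\pi\beta_t\pi_t\,x\nu_th=(\pi\beta_t\pi^{-1})\;y_{t+1}\;(h^{-1}\nu_th).
\]
By \eqref{levi}, $\pi$ is a permutation matrix in $M_{t-1}$, so it normalises $TV_{t-1}$. Similarly $h$ lies in $M'_{t+1}$, so it normalises $V'_{t+1}$. Both bracketed factors are therefore in $B$, and $y_t\in By_{t+1}B$. We have $y_1=\Phi(g)x$, and $y_L=w_\sigma$ by \eqref{formula}. This proves \eqref{strata}.

\subsection{Proof of \eqref{many}}
Assume that $n\ge16$ and $L\geq 2$. We first bound from below the probability that a given box has type $z$. Let the box have $a$ rows and $b$ columns, so that $ab\le n$ and $a,b\le n/2$. By symmetry we may assume that $b\le a$, and then $b\le\sqrt n\le n/4$.

Each tile has $k^{L-2}>n/k^3$ entries. So there are more than $(n/k^3)^k$ ways to choose one entry in each of the $k$ tiles prescribed by $z$. For each choice, the probability that $w$ has $1$'s at these entries is at least $n^{-k}$. Given this, reveal the other $a-k$ rows of the box one at a time. Each has more than $n/2$ columns available, of which at most $b$ meet the box. The probability that the box contains no further $1$ is thus at least
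\[
(1-2b/n)^a\ge e^{-4ab/n}\ge e^{-4}.
\]
The resulting events are disjoint for different choices of entries. Hence the box has type $z$ with probability at least $e^{-4}k^{-3k}$. There are $(L-1)k^L$ boxes, so the mean $\mu$ of $m(w)$ satisfies
\begin{equation}\label{mean}
\mu\ge e^{-4}k^{-3k-1}(L-1)\,n.
\end{equation}

Multiplying $w$ by a transposition changes four entries of its matrix. Each entry lies in at most one box of each level, so $m(w)$ changes by at most $4L$. Reveal $w(1),w(2),\dots,w(n)$ in turn. The conditional distributions given two possible values of $w(j)$ correspond under the transposition of those values. The martingale of conditional expectations of $m(w)$ therefore has increments bounded by $4L$, and Azuma's inequality \cite{Az} gives
\[
\mathrm{Prob}\big(m(w)\le\mu/2\big)\le\exp\Big(-\frac{\mu^2}{128\,nL^2}\Big).
\]
Since $L=\lfloor\log_kn\rfloor$, this and \eqref{mean} imply \eqref{many}. The proofs of both theorems are complete.

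\end{document}
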